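\documentclass[a4paper,onecolumn,nofootinbib,amsmath,amssymb,aps,prd,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}[theorem]{Statement}

\begin{document}

\title{Causality, stability, and well-posedness of first-order hydrodynamics with arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct causal and stable first-order hydrodynamic frames for relativistic fluids with any thermodynamically stable equation of state with subluminal sound, any number of conserved charges, and arbitrarily anisotropic transport coefficients obeying Onsager symmetry and the second law. One relaxation time is enough. When it exceeds an explicit threshold, the theory is nonlinearly causal, with or without gravity, and linearly stable in every Lorentz frame. If shear and diffusion are strictly dissipative, it is also locally well-posed in Sobolev spaces, including when the anisotropy evolves with the flow. The threshold is optimal among conditions that remain valid when the dissipation is reduced. For the conformal anisotropic fluid of Bemfica, Martinez, and Shokri, all three properties follow from $\chi=\chi_l=\chi_\perp=\lambda_l=\lambda_\perp>(5+2\sqrt7)\max(\eta_\perp,\eta_l,\eta_{ll})$ for positive viscosities, and the constant cannot be lowered.
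\end{abstract}

\maketitle

\section{Introduction}

A relativistic theory of dissipative fluids has to pass three tests. Signals must stay inside the light cone, equilibrium must be stable for every inertial observer, and initial data must determine a unique solution. The first-order theories of Eckart and of Landau and Lifshitz \cite{Eckart,LL} are acausal and unstable \cite{HL}. The traditional remedy, due to Israel and Stewart \cite{IS}, treats the dissipative fluxes as new dynamical variables.

Bemfica, Disconzi, Noronha, and Kovtun (BDNK) showed that new variables are not needed if the hydrodynamic frame is chosen suitably \cite{BDN18,Kovtun,BDN19,HK,BDN22}. For isotropic fluids with at most one conserved charge, the theory is by now well developed. There are necessary and sufficient conditions for causality and stability \cite{ASN}, well-posed formulations \cite{BDN22,SA,Patel}, and nonlinear stability results for some models \cite{Sro,FS}. Recently, Armas \cite{Armas} constructed linearly stable and causal frames for every equation of state and every value of the two viscosities and the conductivity. His method uses rotational symmetry to separate the shear and sound channels, and then factorizes the sound polynomial.

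Much less is known when the fluid has preferred directions, as in heavy-ion collisions \cite{MS,FR}. Causality conditions have been found for an anisotropic theory of relaxation type \cite{YZH}, and first-order magnetohydrodynamics has been studied in Ref.\ \cite{AC}. The work closest to ours is that of Bemfica, Martinez, and Shokri (BMS) \cite{BMS}, who formulated BDNK theory for a conformal uncharged fluid with one anisotropy vector $l^\mu$. There the shear and sound channels mix. Causality becomes a condition on a cubic polynomial, to be checked at every propagation angle, and the stability of the sound channel was verified for one numerical choice of coefficients. The analysis does not show that given viscosities admit a causal and stable frame, and it contains no existence theorem. The extension to nonconformal and charged fluids was left open.

In this work we settle these questions for any equation of state, any number of charges, and any anisotropy of the dissipative coefficients. We use frames described by a matrix of relaxation times with eigenvalues between $\tau_-$ and $\tau_+$, and we define a time $\tau_*$ from the physical properties of the fluid alone. It obeys
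\be\label{eq:bound}
\tau_*\le d\,\max\left\{\frac{4}{c_s^2},\frac{1}{(1-c_s)^2}\right\},
\ee
where $c_s$ is the speed of sound and $d$ is the largest diffusivity. We prove the following.
\begin{enumerate}
\item If $\tau_->\tau_*$, the theory is nonlinearly causal, with or without gravity. If shear and diffusion are strictly dissipative, it is also strongly hyperbolic and locally well-posed in Sobolev spaces.
\item If $\tau_-^2>\tau_+\tau_*$, homogeneous equilibria are linearly stable in every Lorentz frame.
\item For a single relaxation time $\tau$, both conditions read $\tau>\tau_*$. For any $\tau<\tau_*$, some fluid with the same equation of state and no more dissipation is acausal.
\end{enumerate}
To our knowledge, the existence of causal and stable frames in this generality is new even for isotropic fluids with several charges. The proofs do not expand the characteristic determinant or use the Routh-Hurwitz criterion. They rest on the symmetry of the principal symbol.

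Several ingredients are borrowed. The variables and the generating current are those of divergence-type theories \cite{RS,GL}. Adding multiples of the ideal equations to the constitutive relations is the basic BDNK idea (see also Ref.\ \cite{Fre}), and first-order theories with a symmetric structure were considered in Ref.\ \cite{GASN}. Counting real eigenvalues by their sign characteristic is a classical tool for self-adjoint matrix polynomials \cite{GLR}.

The paper is organized as follows. Section \ref{sec:theory} defines the theory. Section \ref{sec:entropy} checks the second law and recovers the BMS fluid. Causality and well-posedness are treated in Sec.\ \ref{sec:causality}, and stability in Sec.\ \ref{sec:stability}. Section \ref{sec:uncharged} gives closed formulas for uncharged fluids, and Sec.\ \ref{sec:conclusions} concludes. The formal statements and their proofs are in the appendices.

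\paragraph*{Notations and conventions} We set $\hbar=c=k_B=1$ and use the signature $-+++$. The letter $c$ will denote a phase velocity. The flow velocity obeys $u^\mu u_\mu=-1$, and $\Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$. Parentheses around indices denote symmetrization with weight $1/2$. Repeated charge indices are summed. Inequalities between self-adjoint operators are inequalities between their quadratic forms. All constitutive functions are smooth.

\section{First-order anisotropic BDNK theory}
\label{sec:theory}

\subsection{Ideal currents}

Consider a fluid with $N\ge0$ conserved charges and pressure $P(T,\mu_a)$. We denote the energy, entropy, and charge densities by $\eps$, $s$, and $n_a$, and set $w=\eps+P$. As in Ref.\ \cite{BMS}, the leading-order pressure is isotropic. Throughout, we assume
\be\label{eq:thermo}
T>0\,,\qquad w>0\,,\qquad \frac{\partial^2P}{\partial(T,\mu_a)^2}>0\,,\qquad c_s^2=\left(\frac{\partial P}{\partial\eps}\right)_{n_a/s}<1\,.
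\ee
The $m=4+N$ unknowns are $\phi_I=(\beta_\nu,\alpha_a)=(u_\nu/T,\mu_a/T)$, and we collect the currents into $\mcJ^{\mu I}=(T^{\mu\nu},J_a^\mu)$. Their ideal parts satisfy
\be\label{eq:ideal}
\mcJ_0^{\mu I}=\frac{\partial(P\beta^\mu)}{\partial\phi_I}\,,\qquad
\nabla_\mu\mcJ_0^{\mu I}=E^{\mu IJ}\nabla_\mu\phi_J\,,\qquad
E^{\mu IJ}=\frac{\partial^2(P\beta^\mu)}{\partial\phi_I\partial\phi_J}\,.
\ee
The symmetric matrix $K=-u_\mu E^\mu$ is positive definite (Appendix \ref{app:thermo}). It defines an inner product on perturbations $v=\delta\phi$,
\be\label{eq:ip}
|v|^2=\ip{v}{v}=T K^{IJ}v_Iv_J=w\,\delta u^\mu\delta u_\mu+\delta T\,\delta s+\delta\mu_a\,\delta n_a\,,
\ee
which we extend to complex vectors as a Hermitian product. For a unit vector $e$ orthogonal to $u$, the operator $A(e)=K^{-1}e_\mu E^\mu$ is self-adjoint. Its eigenvalues are the ideal characteristic speeds $-c_s$, $0$, and $c_s$, with multiplicities $1$, $m-2$, and $1$.

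\subsection{Dissipative fluxes and hydrodynamic frame}

The anisotropy is described by any collection $\Psi$ of tensor fields. Since it must be specified at all times, we let it obey a transport law
\be\label{eq:Psi}
u^\alpha\nabla_\alpha\Psi=F(g,\phi,\nabla\phi,\Psi)\,,
\ee
where $F$ is covariant and vanishes when $\nabla\phi=0$. For example, $\Psi^\mu$ may be a vector that is Fermi-Walker transported or Lie dragged along $u$, with $l^\mu$ the unit vector along $\Delta^{\mu\nu}\Psi_\nu$. On a fixed background, the coefficients may instead be prescribed functions of $\phi$ and position.

The thermodynamic forces are $Z=(Z_{\mu\nu},Z_{a\mu})$, with $Z_{\mu\nu}=\Delta_\mu^\alpha\Delta_\nu^\beta\nabla_{(\alpha}\beta_{\beta)}$ and $Z_{a\mu}=\Delta_\mu^\nu\nabla_\nu\alpha_a$. The physical transport coefficients define an arbitrary non-negative quadratic form
\be\label{eq:Q}
\mcQ(Z)=T\left(\eta^{\mu\nu\rho\sigma}Z_{\mu\nu}Z_{\rho\sigma}+2\gamma_a^{\mu\nu\rho}Z_{\mu\nu}Z_{a\rho}+\Lambda_{ab}^{\mu\nu}Z_{a\mu}Z_{b\nu}\right)
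\equiv Q^{\mu I\nu J}\nabla_\mu\phi_I\nabla_\nu\phi_J\,.
\ee
The viscosities $\eta$, conductivities $\Lambda$, and cross couplings $\gamma$ depend on $(g,\phi,\Psi)$. Onsager reciprocity is the symmetry $Q^{\mu I\nu J}=Q^{\nu J\mu I}$. We call the fluid \emph{strictly dissipative} if $\mcQ(Z)=0$ implies $Z_{a\mu}=0$ and $Z_{\mu\nu}\propto\Delta_{\mu\nu}$. This allows the bulk viscosity to vanish.

The frame is specified by an operator $R(g,\phi,\Psi)$ that is self-adjoint with respect to \eqref{eq:ip} and satisfies $0<\tau_-\le R\le\tau_+$. The constitutive relations are
\be\label{eq:const}
\mcJ^{\mu}=\mcJ_0^{\mu}+E^\mu RK^{-1}\nabla_\nu\mcJ_0^{\nu}-Q^{\mu\nu}\nabla_\nu\phi\,,
\ee
where the indices $I,J$ are suppressed. The last term is the usual Landau-frame correction. The middle term is the change of $\mcJ_0^\mu$ under the field redefinition $\delta\phi=RK^{-1}\nabla_\nu\mcJ_0^\nu$, so it does not affect the physical transport coefficients. For a single relaxation time, $R=\tau$, Eq.\ \eqref{eq:const} reads
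\begin{subequations}\label{eq:explicit}
\begin{align}
T^{\mu\nu}&=(\eps+\mathcal E)u^\mu u^\nu+\left(P+\frac{\partial P}{\partial\eps}\mathcal E+\frac{\partial P}{\partial n_a}\mathcal N_a\right)\Delta^{\mu\nu}+2u^{(\mu}W^{\nu)}-T\left(\eta^{\mu\nu\rho\sigma}Z_{\rho\sigma}+\gamma_a^{\mu\nu\rho}Z_{a\rho}\right),\\
J_a^\mu&=(n_a+\mathcal N_a)u^\mu+\frac{n_a}{w}W^\mu-T\left(\gamma_a^{\rho\sigma\mu}Z_{\rho\sigma}+\Lambda_{ab}^{\mu\nu}Z_{b\nu}\right),
\end{align}
\end{subequations}
with $P=P(\eps,n_a)$ and
\be
\mathcal E=\tau(u^\alpha\nabla_\alpha\eps+w\nabla_\alpha u^\alpha)\,,\qquad
\mathcal N_a=\tau\nabla_\alpha(n_au^\alpha)\,,\qquad
W^\mu=\tau(wu^\alpha\nabla_\alpha u^\mu+\Delta^{\mu\alpha}\nabla_\alpha P)\,.
\ee

\section{Entropy and entropy production}
\label{sec:entropy}

The canonical entropy current is $S^\mu=P\beta^\mu-\phi_I\mcJ^{\mu I}$. The conservation laws $\nabla_\mu\mcJ^{\mu}=0$, together with Eqs.\ \eqref{eq:ideal} and \eqref{eq:const}, give
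\be
\nabla_\mu S^\mu=\mcQ(Z)-(\nabla_\mu\mcJ_0^\mu)^{\mathsf T}RK^{-1}(\nabla_\nu\mcJ_0^\nu)\,.
\ee
On shell, $\nabla_\mu\mcJ_0^\mu$ is of second order in derivatives, so the last term is of fourth order. The second law therefore holds to the order of validity of the theory, for every $R$.

\subsection{The conformal uncharged limit}
\label{sec:limit}

Take $N=0$, $P=\eps/3$, and one unit vector $l^\mu$ orthogonal to $u^\mu$, and let $\Xi^{\mu\nu}=\Delta^{\mu\nu}-l^\mu l^\nu$. The shear tensor splits into three mutually orthogonal parts, $\sigma=\sigma_\perp+\sigma_1+\sigma_0$. Here $\sigma_\perp$ is the traceless part of $\Xi\sigma\Xi$, and
\[
\sigma_1^{\mu\nu}=2l^{(\mu}\Xi^{\nu)\alpha}\sigma_{\alpha\beta}l^\beta\,,\qquad
\sigma_0^{\mu\nu}=\left(l^\mu l^\nu-\tfrac12\Xi^{\mu\nu}\right)l^\alpha l^\beta\sigma_{\alpha\beta}\,.
\]
Choose
\be\label{eq:QBMS}
T\mcQ=2\eta_\perp\,\sigma_\perp^{\mu\nu}\sigma_{\perp\mu\nu}+2\eta_l\,\sigma_1^{\mu\nu}\sigma_{1\mu\nu}+2\eta_{ll}\,\sigma_0^{\mu\nu}\sigma_{0\mu\nu}\,.
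\ee
Let $R$ act as $\chi/w$ on $\delta T$, as $\lambda_l/w$ on the component of $\delta u$ along $l$, and as $\lambda_\perp/w$ on the other two components. Then \eqref{eq:const} is the energy-momentum tensor of Ref.\ \cite{BMS}, in the same notation, with $\chi_l=\chi_\perp=\chi$. The one remaining BMS parameter, $\chi_l-\chi_\perp$, multiplies the ideal energy equation and does not contribute on shell at first order. Thus \eqref{eq:const} covers all values of the physical coefficients of that theory.

\section{Causality}
\label{sec:causality}

The equations of motion are $\nabla_\mu\mcJ^\mu=0$, Eq.\ \eqref{eq:Psi}, and, if gravity is dynamical, Einstein's equations in harmonic gauge. They are quasilinear, of second order in $(g,\phi)$ and of first order in $\Psi$. Second derivatives of $g$ and first derivatives of $\Psi$ appear in the fluid equations, but second derivatives of $\phi$ appear nowhere else. The principal symbol is therefore block triangular, and its determinant is proportional to
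\be\label{eq:char}
(\xi_\mu\xi^\mu)^{10}\,(u^\mu\xi_\mu)^{n_\Psi}\det H(\xi)\,,
\ee
where $n_\Psi$ is the number of components of $\Psi$ and
\be\label{eq:H}
H(\xi)=X(\xi)RX(\xi)-D(\xi)\,,\qquad X(\xi)=-K^{-1}\xi_\mu E^\mu\,,\qquad D(\xi)=K^{-1}Q^{\mu\nu}\xi_\mu\xi_\nu\,.
\ee
These operators are self-adjoint for real $\xi$. They do not depend on the gradients of the fields, so the conditions below hold arbitrarily far from equilibrium. For $\xi=cu+e$ we have
\be
H(cu+e)=\big(c-A(e)\big)R\big(c-A(e)\big)-D(e)\,.
\ee

We use the same definition of causality as Refs.\ \cite{BDN18,BMS}. For every future-directed timelike $t$ and every real $k$, the roots $\omega$ of \eqref{eq:char} with $\xi=k+\omega t$ must satisfy: (C1) $\omega$ is real, and (C2) $\xi$ is not timelike. The first two factors of \eqref{eq:char} obey both conditions.

The eigenvalues of $D(e)\ge0$ are the diffusivities in the direction $e$, and we set $d=\max_e\|D(e)\|$. When $\gamma=0$, the nonzero ones are the eigenvalues of $\eta^{\mu\nu\rho\sigma}e_\mu e_\rho/w$ and of $Te_\mu e_\nu\Lambda_{ab}^{\mu\nu}(\partial\alpha_b/\partial n_{b'})_\eps$. For $c\notin\{0,\pm c_s\}$, define
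\be\label{eq:taustar}
h(c,e)=\max_{v\ne0}\frac{\ip{v}{D(e)v}}{|(c-A(e))v|^2}\,,\qquad
\tau_*=\sup_e\,\max\left\{h(1,e),\ \inf_{0<c<c_s}h(c,e)\right\}.
\ee
The time $\tau_*$ does not depend on the frame, and it is nondecreasing in $\mcQ$. Choosing $c=c_s/2$ gives the bound \eqref{eq:bound}. As shown in statement \ref{st:causal}, the theory is causal if
\be\label{eq:C}
\tau_->\tau_*\,.
\ee
The idea is that dissipation splits each ideal speed into a group of slower and a group of faster characteristics. Condition \eqref{eq:C} keeps $H$ positive on the light cone and at one speed between any two neighboring ideal speeds. This confines all $2m$ roots to known real intervals.

For a strictly dissipative fluid, the same argument gives a smooth symmetrizer, although characteristics may cross as the direction or the state varies. Statement \ref{st:lwp} then shows that \eqref{eq:C} implies local well-posedness for $(g,\phi)\in H^{r+1}$ and $\Psi\in H^r$, with $r>5/2$.

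An admissible frame always exists. The scalar $\bar d=\Delta_{\mu\nu}\,\mathrm{tr}(K^{-1}Q^{\mu\nu})$ is smooth and satisfies $d\le\max_e\mathrm{tr}\,D(e)\le\bar d$. Hence, wherever $\mcQ\neq0$, the choice
\be\label{eq:choice}
R=\tau=\bar d\left[\frac{4}{c_s^2}+\frac{1}{(1-c_s)^2}\right]
\ee
satisfies \eqref{eq:C}.

Finally, the threshold cannot be improved without using more than an upper bound on the dissipation. By monotonicity, $R=\tau>\tau_*$ works for every $\mcQ'$ with $0\le\mcQ'\le\mcQ$. Statement \ref{st:optimal} shows that, for strictly dissipative $\mcQ$ and $\tau<\tau_*$, it fails for at least one such $\mcQ'$.

\section{Linear stability}
\label{sec:stability}

Consider a state with constant $\phi$ and $\Psi$ in flat spacetime, and perturbations proportional to $e^{i\xi_\mu x^\mu}$. For an observer with four-velocity $t$, we write $\xi=k+\omega t$ with $k$ real. Linear stability means $\mathrm{Im}\,\omega\le0$ for all modes.

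The coefficients $R$ and $Q$ multiply gradients, so $\delta\Psi$ does not enter the linearized conservation laws. Equation \eqref{eq:Psi} only adds the neutral advected modes $u^\mu\xi_\mu=0$. The fluid modes solve
\be\label{eq:disp}
\mathcal L(\xi)\equiv\det\left[H(\xi)+iX(\xi)\right]=0\,.
\ee
This polynomial has degree $8+2N$ in $\omega$, and in general it does not split into channels. Statement \ref{st:stable} shows that it has no growing root, for any observer, if
\be\label{eq:S}
\tau_-^2>\tau_+\tau_*\,.
\ee
In a strictly dissipative fluid, every fluid mode with $\xi\ne0$ is then damped.

Since $\tau_+\ge\tau_-$, condition \eqref{eq:S} implies \eqref{eq:C}. The two coincide for a single relaxation time. In particular, the frame \eqref{eq:choice} is causal and stable for every fluid considered here, and well-posed for every strictly dissipative one.

\section{Uncharged fluids}
\label{sec:uncharged}

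For $N=0$ the threshold can be bounded in closed form. Suppose that $\mcQ$ is at most the form of an isotropic fluid with shear viscosity $\eta>0$ and bulk viscosity $\zeta\geq0$, and let $\Gamma=4\eta/3+\zeta$. For that isotropic fluid, $wD(e)$ equals $\eta$ on transverse velocities, $\Gamma$ on the longitudinal velocity, and zero on $\delta T$. Equation \eqref{eq:A} then gives
\be
w\,h(c,e)=\max\left\{\frac{\eta}{c^2},\ \Gamma\,\frac{c^2+c_s^2}{(c^2-c_s^2)^2}\right\}.
\ee
On $0<c<c_s$ the first entry decreases and the second increases, so the minimum is at their crossing. There $x=whc_s^2$ satisfies $x>\eta$ and
\be\label{eq:cross}
(x-\eta)^2=\Gamma(x+\eta)\,.
\ee
At $c=1$ the second entry is the larger one. Consequently,
\be\label{eq:neutral}
w\tau_*\le\max\left\{\frac{1}{c_s^2}\left(\eta+\frac\Gamma2+\sqrt{2\eta\Gamma+\frac{\Gamma^2}{4}}\right),\ \Gamma\,\frac{1+c_s^2}{(1-c_s^2)^2}\right\},
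\ee
with equality for the isotropic fluid itself.

For the BMS fluid \eqref{eq:QBMS}, we may take $c_s^2=1/3$, $\zeta=0$, and $\eta=\eta_{\max}\equiv\max(\eta_\perp,\eta_l,\eta_{ll})$. The two entries of \eqref{eq:neutral} are then $(5+2\sqrt7)\eta_{\max}$ and $4\eta_{\max}$. Let $\chi_-$ and $\chi_+$ be the smallest and the largest of $\chi$, $\lambda_l$, and $\lambda_\perp$, all assumed positive. For $\chi_l=\chi_\perp=\chi$ we obtain
\begin{subequations}\label{eq:BMS}
\begin{align}
\chi_-&>(5+2\sqrt7)\,\eta_{\max}&&\Longrightarrow\quad\text{causal, and well-posed if }\eta_\perp,\eta_l,\eta_{ll}>0\,,\\
\chi_-^2&>(5+2\sqrt7)\,\eta_{\max}\,\chi_+&&\Longrightarrow\quad\text{also stable in every Lorentz frame}\,.
\end{align}
\end{subequations}
No angle or wave number appears, and the ratios of the viscosities are arbitrary. For instance, $\chi=\lambda_l=\lambda_\perp=11\eta_{\max}$ always works.

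The constant $5+2\sqrt7\approx10.29$ is larger than one would guess from the isotropic theory, which is causal and stable for all $\chi=\lambda>4\eta$ \cite{BDN18}. The reason is a resonance. At $\chi=\lambda=(5+2\sqrt7)\eta$, the isotropic shear characteristic crosses the slower sound characteristic. Rotational symmetry keeps the two from mixing. Statement \ref{st:resonance} shows that an arbitrarily weak uniaxial anisotropy produces complex characteristic speeds near this point. The constant in \eqref{eq:BMS} is therefore optimal within the BMS family itself.

\section{Conclusions}
\label{sec:conclusions}

We have shown that neither anisotropic transport, nor a nonconformal equation of state, nor the presence of several charges obstructs first-order hydrodynamics. A single relaxation time above $\tau_*$ gives a nonlinearly causal and linearly stable theory. For strictly dissipative fluids, the theory is also locally well-posed together with gravity and an evolving anisotropy. For the conformal fluid of Ref.\ \cite{BMS}, the inequalities \eqref{eq:BMS} replace a case-by-case analysis.

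Our conditions do not describe every admissible frame. A particular fluid can be causal below $\tau_*$, as the isotropic example shows. We have not treated $\chi_l\ne\chi_\perp$, and we do not know whether \eqref{eq:S} is optimal when $\tau_+>\tau_-$.

Two extensions need new ideas. Hall-type coefficients destroy the symmetry of $H$. A leading-order pressure anisotropy, as in magnetohydrodynamics, can close the gaps between the ideal speeds. It would also be interesting to prove global existence near equilibrium, for which the methods of Refs.\ \cite{Sro,FS} are a natural starting point.

\appendix

\section{\MakeUppercase{Ideal and dissipative operators}}
\label{app:thermo}

Equation \eqref{eq:ideal} follows from $T=(-\beta^\mu\beta_\mu)^{-1/2}$ and $dP=w\,dT/T+Tn_a\,d\alpha_a$. Let $\theta=\delta T/T$, so that $\delta\beta_\nu=(\delta u_\nu-\theta u_\nu)/T$. The ideal currents vary as
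\begin{align*}
-u_\mu\delta T_0^{\mu\nu}&=\delta\eps\,u^\nu+w\,\delta u^\nu\,,& -u_\mu\delta J_{0a}^\mu&=\delta n_a\,,\\
e_\mu\delta T_0^{\mu\nu}&=w\,(e\cdot\delta u)\,u^\nu+\delta P\,e^\nu\,,& e_\mu\delta J_{0a}^\mu&=n_a\,e\cdot\delta u\,.
\end{align*}
Contracting with $T\delta\phi$ gives, for real $v$,
\be
|v|^2=w\,\delta u^2+\theta\,\delta\eps+T\delta\alpha_a\delta n_a\,,\qquad \ip{v}{A(e)v}=2\,\delta P\;e\cdot\delta u\,.
\ee
The first expression equals \eqref{eq:ip} because $\delta\eps=T\delta s+\mu_a\delta n_a$. It is positive definite by \eqref{eq:thermo}.

Let $v_e$ be the unit perturbation with $\delta u=e/\sqrt w$ and $\delta T=\delta\mu_a=0$. The linear functional $\delta P=s\,\delta T+n_a\delta\mu_a$ has squared norm $(s,n_a)M^{-1}(s,n_a)^{\mathsf T}$, where $M$ is the Hessian in \eqref{eq:thermo}. This number equals $wc_s^2$, as one sees by taking $\delta(s,n_a)\propto(s,n_a)$. In particular, $c_s>0$. Hence $\delta P=\sqrt w\,c_s\ip{v_P}{v}$ for a unit vector $v_P$ with $\delta u=0$, and
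\be\label{eq:A}
A(e)v=c_s\left(\ip{v_P}{v}\,v_e+\ip{v_e}{v}\,v_P\right).
\ee
This gives the spectrum quoted in Sec.\ \ref{sec:theory}.

From \eqref{eq:Q} we have
\be\label{eq:D}
\ip{v}{D(e)v}=T\mcQ(Z[e,v])\,,\qquad Z[e,v]=\left(e_{(\mu}\delta u_{\nu)}/T,\ e_\mu\delta\alpha_a\right).
\ee
The tensor $e_{(\mu}\delta u_{\nu)}$ has rank at most two, so it is proportional to $\Delta_{\mu\nu}$ only if $\delta u=0$. For a strictly dissipative fluid, the kernel of $D(e)$ is therefore the line $\delta u=\delta\alpha_a=0$. A nonzero vector on this line has $\delta P=w\theta\neq0$ and is orthogonal to $v_e$. By \eqref{eq:A}, it is not an eigenvector of $A(e)$. Thus, for strictly dissipative fluids,
\be\label{eq:coupling}
\ip{v}{D(e)v}>0\quad\text{for every eigenvector $v$ of $A(e)$.}
\ee

\section{\MakeUppercase{Details of the causality analysis}}
\label{app:causality}

\begin{statement}[Separating speeds]\label{st:sep}
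Let $\tau_0>\tau_*$. There are continuous functions $c_+(e)\in(0,c_s)$ and $c_-(e)\in(-c_s,0)$ such that
\be\label{eq:sep}
D(e)<\tau_0\big(c-A(e)\big)^2\qquad\text{for $c=c_\pm(e)$ and for $|c|\ge1$.}
\ee
\end{statement}

\begin{proof}
The inequality \eqref{eq:sep} is equivalent to $h(c,e)<\tau_0$. We can write
\[
h(c,e)=\max_{|f|=1}\big|(c-A(e))^{-1}D(e)^{1/2}f\big|^2\,.
\]
Each function under the maximum is a non-negative combination of the functions $(c-a)^{-2}$, where $a$ runs over the eigenvalues of $A$. So $h$ is convex in $c$ on $(0,c_s)$ and nonincreasing for $c\ge1$. It is also continuous.

For each $e$, some $c\in(0,c_s)$ satisfies $h(c,e)<\tau_0$, and the same $c$ works in a neighborhood of $e$. By convexity, a partition of unity on the sphere combines these values into a continuous $c_+$. Since $h(-c,e)=h(c,-e)$, we can take $c_-(e)=-c_+(-e)$. The same identity covers $c\le-1$.
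\end{proof}

\begin{statement}[Causality]\label{st:causal}
Assume \eqref{eq:C}. Then $H(t)>0$ for every timelike $t$, and the roots of $\det H(k+\omega t)$ satisfy (C1) and (C2).

If the fluid is strictly dissipative and $k$ is not parallel to $t$, then each root also has the following properties. The covector $\xi$ is spacelike, and $u^\mu\xi_\mu\ne0$. The multiplicity of the root equals $\dim\ker H(\xi)$. The form $\partial_\omega H$ is definite on $\ker H(\xi)$.
\end{statement}

\begin{proof}
Apply statement \ref{st:sep} with $\tau_0=\tau_-$. Since $H(cu+e)\ge\tau_-(c-A)^2-D$, the operator $H(cu+e)$ is positive for $c=c_\pm(e)$ and for $|c|\ge1$. Also, $H(u)=R>0$. Hence $H(t)>0$ for timelike $t$, and $\det H(k+\omega t)$ has degree $2m$ in $\omega$. If $k$ is parallel to $t$, its only root is $\xi=0$. From now on we assume that $k$ is not parallel to $t$, and we treat the strictly dissipative case first.

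\emph{Seven points on the line.} The line $\xi=k+\omega t$ meets the past and future light cones at values $\omega_0<\omega_6$, and it is spacelike between them. On $[\omega_0,\omega_6]$ we can write $\xi=\kappa(cu+e)$, where $\kappa>0$, $c$, and $e$ are continuous in $\omega$. We have $c(\omega_0)=-1$ and $c(\omega_6)=1$, and $c$ vanishes at exactly one point $\omega_3$. By the intermediate value theorem, there are points $\omega_0<\omega_1<\dots<\omega_6$ at which $c$ takes the respective values
\[
-1\,,\quad -c_s\,,\quad c_-(e)\,,\quad 0\,,\quad c_+(e)\,,\quad c_s\,,\quad 1\,.
\]
At the even points, $H>0$. At an odd point $\omega_j$, the form of $H$ on $\ker(c-A)$ equals $-\kappa^2D$, which is negative definite by \eqref{eq:coupling}. So $H$ has at least $m_j$ negative eigenvalues there, where $(m_1,m_3,m_5)=(1,m-2,1)$.

\emph{Counting.} The ordered eigenvalues of $H$ are continuous in $\omega$. Therefore, in each of the two open intervals adjacent to an odd point $\omega_j$, the dimensions of the kernels of $H$ add up to at least $m_j$. The total over all six intervals is at least $2m$.

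Near a root $\bar\omega$ with kernel $\mathcal V$, the Schur complement of $H$ on $\mathcal V$ is
\be\label{eq:schur}
(\omega-\bar\omega)\,\partial_\omega H|_{\mathcal V}+O\big((\omega-\bar\omega)^2\big)\,.
\ee
Thus $\det H$ vanishes at least to order $\dim\mathcal V$, with equality exactly when $\partial_\omega H|_{\mathcal V}$ is nondegenerate. Since the degree is $2m$, all these counts are equalities. Every root lies in one of the six open intervals, has multiplicity $\dim\mathcal V$, and has nondegenerate $\partial_\omega H|_{\mathcal V}$.

\emph{Signs.} By \eqref{eq:schur}, the number of negative eigenvalues of $H$ decreases across a root by the signature of $\partial_\omega H|_{\mathcal V}$. The absolute value of this signature is at most $\dim\mathcal V$. Across an interval adjacent to $\omega_j$, the number changes by at least $m_j$, which is the sum of these dimensions. So $\partial_\omega H|_{\mathcal V}$ is negative definite at every root in $(\omega_{j-1},\omega_j)$, and positive definite at every root in $(\omega_j,\omega_{j+1})$.

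\emph{General $\mcQ\ge0$.} Add $\delta>0$ times a positive definite form to $\mcQ$. By compactness of the sphere, \eqref{eq:sep} persists for small $\delta$. The roots then lie in $[\omega_0,\omega_6]$. They remain in this interval as $\delta\to0$, because the leading coefficient $\det H(t)$ stays nonzero.
\end{proof}

\section{\MakeUppercase{Local well-posedness}}
\label{app:lwp}

We use the following standard theorem (Ref.\ \cite{Taylor}, Sec.\ 5.2; see also Ref.\ \cite{Metivier}). Consider a system $\partial_0U=\mathcal A^i(x,U)\partial_iU+\mathcal F(x,U)$ with smooth coefficients. Suppose that there is a positive definite symmetric matrix $\mathcal S(x,U,k)$, smooth for $|k|=1$, such that $\mathcal S\mathcal A^ik_i$ is symmetric. Let the data belong to $H^r(\mathbb T^3)$, with $r>5/2$, and take values in a compact subset of the domain of the coefficients. Then, for some $t_0>0$, there is a unique solution in $C([0,t_0];H^r)\cap C^1([0,t_0];H^{r-1})$. The difference of two solutions is controlled in $L^2$ by the difference of their data. By interpolation, the solution depends continuously on $H^r$-bounded data in every lower Sobolev norm.

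\begin{statement}[Well-posedness]\label{st:lwp}
Assume that \eqref{eq:thermo}, \eqref{eq:C}, and strict dissipativity hold on an open set of states. Let $r>5/2$. On a spacelike slice $\mathbb T^3$, take data
\[
(g,\phi)\in H^{r+1}\,,\qquad(\partial_0g,\partial_0\phi)\in H^r\,,\qquad\Psi\in H^r\,,
\]
with values in that set, satisfying the Einstein constraints and the harmonic gauge condition. Then Einstein's equations, $\nabla_\mu\mcJ^\mu=0$, and \eqref{eq:Psi} have a unique local solution in harmonic gauge. The solution is continuous in time in the same spaces, and it depends continuously on the data in the sense above. The same holds for the fluid on a fixed smooth background.
\end{statement}

\begin{proof}
\emph{First-order reduction.} Let $V$ denote the coordinate components of $(g,\phi)$. Introduce variables $p_\alpha$ that stand for $\partial_\alpha V$, and set $U=(V,\Psi,p)$. Consider the system
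\begin{subequations}\label{eq:red}
\begin{align}
u^\alpha\partial_\alpha V=u^\alpha p_\alpha\,,\qquad u^\alpha\partial_\alpha\Psi&=\mathcal F_\Psi(U)\,,\qquad u^\alpha(\partial_\alpha p_i-\partial_ip_\alpha)=0\,,\\
\mcH^{00}\partial_0p_0+2\mcH^{0i}\partial_ip_0+\mcH^{ij}\partial_ip_j&+\mathcal B^\alpha(U)\partial_\alpha\Psi=\mathcal F_V(U)\,.
\end{align}
\end{subequations}
The second line consists of the reduced Einstein equations and the conservation laws. The matrix $\mcH^{\alpha\beta}\xi_\alpha\xi_\beta$ is block lower triangular, with diagonal blocks $\xi_\mu\xi^\mu I_{10}$ and $H(\xi)$. Put $t_\mu=-\partial_\mu x^0$. Since $u^0>0$, $g^{00}<0$, and $H(t)>0$, the system can be solved for $\partial_0U$.

\emph{Block structure.} In the principal part, replace $(\partial_0,\partial_i)$ by $(-\omega,k_i)$, where $\sum_ik_i^2=1$. Write $p_0=-q'$ and $p_i=k_iq+\hat p_i$, with $\sum_ik_i\hat p_i=0$. Write also $\mcH(k+\omega t)=\mcH_2\omega^2+\mcH_1\omega+\mcH_0$. The resulting eigenvalue problem is
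\be
\omega\,(V,\Psi,\hat p)=\omega_3\,(V,\Psi,\hat p)\,,\qquad
\omega\begin{pmatrix}q\\q'\end{pmatrix}=\begin{pmatrix}0&1\\-\mcH_2^{-1}\mcH_0&-\mcH_2^{-1}\mcH_1\end{pmatrix}\begin{pmatrix}q\\q'\end{pmatrix}+\text{terms in }(\Psi,\hat p)\,,
\ee
where $\omega_3=u^ik_i/u^0$. Its matrix is block triangular with three diagonal blocks. These are a multiple $\omega_3$ of the identity, the companion matrix of $\xi_\mu\xi^\mu I_{10}$, and the companion matrix $\mcC$ of $H$.

Their spectra are $\{\omega_3\}$, $\{\omega_0,\omega_6\}$, and the roots of $\det H$. By statement \ref{st:causal}, these sets are pairwise disjoint. The Sylvester equations that remove the off-diagonal blocks therefore have unique solutions, which are smooth in $(U,k)$. It remains to symmetrize each diagonal block. The first is scalar. The second consists of ten copies of a $2\times2$ matrix with distinct real eigenvalues.

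\emph{The fluid block.} Write $H=H_2\omega^2+H_1\omega+H_0$, and define
\be
G=\begin{pmatrix}KH_1&KH_2\\KH_2&0\end{pmatrix},\qquad\text{so that}\qquad G\mcC=\begin{pmatrix}-KH_0&0\\0&KH_2\end{pmatrix}.
\ee
Both matrices are symmetric, so different eigenspaces of $\mcC$ are $G$-orthogonal. The eigenvectors are $(v,\omega v)$ with $v\in\ker H$, and they span the whole space by statement \ref{st:causal}. On such a vector, the form $G$ equals $\ip{v}{\partial_\omega H\,v}/T$.

Let $\Pi_+$ and $\Pi_-$ be the spectral projectors of $\mcC$ onto the roots where this form is positive and negative, respectively. Then $G(\Pi_+-\Pi_-)$ is symmetric, positive definite, and symmetrizes $\mcC$.

To see that it is smooth, freeze the seven numbers $\omega_0,\dots,\omega_6$ at a given $(U,k)$. Positivity of $H$ at the even points is an open condition, and so is the presence of $m_j$ negative eigenvalues at the odd points. Hence, for nearby $(U,k)$, the counting in statement \ref{st:causal} applies to the same six intervals and gives the same signs. The projectors $\Pi_\pm$ are thus integrals of the resolvent over fixed contours, and they are smooth. A partition of unity combines the local symmetrizers of the full system into a global one. The theorem quoted above now applies to \eqref{eq:red}, with $p_i=\partial_iV$ initially.

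\emph{Constraints.} For each component of $V$, let $C_\alpha=p_\alpha-\partial_\alpha V$. The first line of \eqref{eq:red} gives $u^\alpha C_\alpha=0$ and $u^\alpha(\partial_\alpha C_\beta-\partial_\beta C_\alpha)=0$ for spatial $\beta$. The case $\beta=0$ follows by contracting with $u^\beta$. Hence the Lie derivative of $C$ along $u$ vanishes. Since $C=0$ initially, $C=0$ throughout. So $V$ solves the second-order equations and has the stated regularity. Conversely, every solution of the second-order equations solves \eqref{eq:red}, which gives uniqueness.

Finally, $\nabla_\mu T^{\mu\nu}=0$ holds, so the Bianchi identity propagates the harmonic gauge condition in the usual way \cite{CB}. On a fixed background, one simply omits the metric block.
\end{proof}

\section{\MakeUppercase{Details of the stability analysis}}
\label{app:stability}

\begin{statement}[Stability]\label{st:stable}
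Assume \eqref{eq:S}. For every future-directed timelike $t$ and every real $k$, all roots of $\mathcal L(k+\omega t)$ satisfy $\mathrm{Im}\,\omega\le0$. If the fluid is strictly dissipative, equality holds only when $k+\omega t=0$.
\end{statement}

\begin{proof}
Fix $\tau_0$ with $\tau_*<\tau_0<\tau_-^2/\tau_+$, and take $c_\pm$ from statement \ref{st:sep}. We begin in the rest frame. If $\xi=\omega u$, the roots are $\omega=0$ and $\omega=-i/\tau_j$, where $\tau_j$ are the eigenvalues of $R$. Otherwise $\xi=\kappa(cu+e)$ with $\kappa>0$. With $X=c-A(e)$ and $z=1/\kappa$, a mode satisfies
\be\label{eq:mode}
XRXv+izXv=Dv\,,\qquad v\ne0\,.
\ee

\emph{Step 1: if $c$ is real, then $Xv=Dv=0$.} Let $y=Xv$. The inner product of \eqref{eq:mode} with $v$ gives
\be\label{eq:reim}
\ip{v}{Xv}=0\,,\qquad\ip{v}{Dv}=\ip{y}{Ry}\,.
\ee
The first identity implies $|c|\le c_s$. Put $Y=c_+(e)-A$ if $c\ge0$, and $Y=c_-(e)-A$ if $c<0$. Then $Y$ is invertible and $D\le\tau_0Y^2$. No eigenvalue of $A$ lies strictly between $c$ and the chosen $c_\pm(e)$, so $XY\ge0$. Moreover, $Y-X$ is a multiple of the identity, so \eqref{eq:reim} gives
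\be\label{eq:XY}
\ip{v}{XYv}=|y|^2\,.
\ee

Define the self-adjoint function of $A$
\[
\Phi=\frac{\tau_+X^2}{\tau_+X^2+\tau_0Y^2}\,.
\]
Take the inner product of \eqref{eq:mode} with $\Phi v$. Since $\ip{\Phi v}{Xv}$ is real, the real part of the result is $\mathrm{Re}\ip{\Phi y}{Ry}=\mathrm{Re}\ip{\Phi v}{Dv}$. We now use the Cauchy-Schwarz inequality for the forms $R$ and $D$, together with \eqref{eq:reim}:
\begin{align*}
\ip{y}{Ry}&=\mathrm{Re}\ip{(1-\Phi)y}{Ry}+\mathrm{Re}\ip{\Phi v}{Dv}\\
&\le\ip{y}{Ry}^{1/2}\left(\sqrt{\tau_+}\,|(1-\Phi)Xv|+\sqrt{\tau_0}\,|\Phi Yv|\right).
\end{align*}
It follows that
\be
\tau_-|y|^2\le\ip{y}{Ry}\le2\tau_+|(1-\Phi)Xv|^2+2\tau_0|\Phi Yv|^2
=\left\langle v,\frac{2\tau_+\tau_0X^2Y^2}{\tau_+X^2+\tau_0Y^2}\,v\right\rangle\le\sqrt{\tau_+\tau_0}\,\ip{v}{XYv}\,.
\ee
The last step is the inequality between the harmonic and geometric means, applied on each eigenspace of $A$, where $XY\ge0$. By \eqref{eq:XY}, the right-hand side equals $\sqrt{\tau_+\tau_0}\,|y|^2$. Since $\sqrt{\tau_+\tau_0}<\tau_-$, we conclude that $y=0$. Then \eqref{eq:mode} gives $Dv=0$.

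\emph{Step 2: the rest frame.} Step 1 used only the bounds $\tau_-\le R\le\tau_+$ and $0\le D\le\tau_0(c_\pm-A)^2$. Choose $\delta>0$ small enough that $\delta$ times the identity satisfies the latter bounds. Deform the pair $(R,D)$ along a straight line to the scalar pair $(\tau_-,\delta)$. The bounds hold along the whole path, and $D>0$ except possibly at the starting point. So no root $c$ is real, except possibly at the start. No root escapes to infinity, because the leading coefficient $R$ is invertible.

At the end of the path, the roots solve $\tau_-(c-a)^2+iz(c-a)-\delta=0$ with $a\in\{0,\pm c_s\}$. All of these have $\mathrm{Im}\,c<0$. By continuity, the original roots have $\mathrm{Im}\,c\le0$. In the strictly dissipative case, Step 1 and \eqref{eq:coupling} exclude equality.

\emph{Step 3: other observers.} That causality carries stability from one observer to another is known in general \cite{BDN22,Gavassino}. We give the short argument needed here, which goes back to G\aa rding \cite{Garding}. By Step 2, $\mathcal L(k+\omega u)\ne0$ for every real $k$ whenever $\mathrm{Im}\,\omega>0$. Let $t_b=(1-b)u+bt$ for $0\le b\le1$, and fix $\delta>0$. Consider the polynomial
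\[
\omega\mapsto\mathcal L(k+i\delta u+\omega t_b)\,.
\]
Its leading coefficient is $\det H(t_b)$, which is nonzero by statement \ref{st:causal}. It has no real root for any $b$, because $k+\omega t_b$ is real when $\omega$ is. At $b=0$ it has no root in the upper half-plane, so it has none at $b=1$ either. Letting $\delta\to0$ gives $\mathrm{Im}\,\omega\le0$. Finally, a real root gives a real $\xi$ with $\mathcal L(\xi)=0$. In the strictly dissipative case, the rest-frame result forces $\xi=0$.
\end{proof}

\section{\MakeUppercase{Optimality of the threshold}}
\label{app:optimal}

\begin{statement}[The general case]\label{st:optimal}
Fix a state and a strictly dissipative $\mcQ$, and let $R=\tau$ with $0<\tau<\tau_*$. There is a strictly dissipative $\mcQ'\le\mcQ$ for which the theory violates (C1) or (C2) at that state.
\end{statement}

\begin{proof}
Suppose first that $\tau<h(1,e)$ for some $e$. Then $H(u+e)$ has a negative eigenvalue, while $H(cu+e)>0$ for large $c$. So there is a root with $c>1$, and we take $\mcQ'=\mcQ$.

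Otherwise, $\tau<h_0\equiv\inf_{0<c<c_s}h(c,e)$ for some $e$. By \eqref{eq:coupling}, $h$ diverges at both ends of the interval, so the infimum is attained at some $c_0$. Put $Y=c_0-A$. The operator $h_0Y^2-D$ is non-negative and has a nontrivial kernel.

The form $Y$ cannot be definite on this kernel. If it were, the operator
\[
h_0(c-A)^2-D=(h_0Y^2-D)+2h_0(c-c_0)Y+h_0(c-c_0)^2
\]
would be positive definite for $c$ close to $c_0$ on one side, and this would contradict minimality. Hence there is a real $v\ne0$ with
\[
Dv=h_0Y^2v\,,\qquad\ip{v}{Yv}=0\,.
\]

Let $Z_0=Z[e,v]$ as in \eqref{eq:D}, and define $\mcQ_1(Z)=\mcQ(Z,Z_0)^2/\mcQ(Z_0)$ using the bilinear form of $\mcQ$. The Cauchy-Schwarz inequality gives $\mcQ_1\le\mcQ$. The operator that $\mcQ_1$ defines in the direction $e$ has rank one: it maps $v'$ to $\ip{Dv}{v'}\,Dv/\ip{v}{Dv}$. For the form $b\mcQ_1$ we therefore find
\[
\det H(cu+e)=\tau^m\det(c-A)^2\left[1-\frac b\tau f(c)\right],\qquad f(c)=\frac{\ip{Dv}{(c-A)^{-2}Dv}}{\ip{v}{Dv}}\,.
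\]
The rational function $f$ satisfies $f(c_0)=h_0$, $f'(c_0)=0$, and $f''(c_0)>0$. Take $b<1$ slightly larger than $\tau/h_0$. Then the equation $f(c)=\tau/b$ has two nonreal solutions near $c_0$. They persist for $\mcQ'=b\mcQ_1+\delta\mcQ$ when $\delta\in(0,1-b)$ is small. This form is strictly dissipative and satisfies $\mcQ'\le\mcQ$.
\end{proof}

\begin{statement}[The conformal uniaxial case]\label{st:resonance}
Consider the fluid of Sec.\ \ref{sec:limit} with $\eta_l=\eta_{ll}=\eta>0$ and $\eta_\perp=(1-\delta)\eta$, where $0<\delta<1$. There is a value $\chi_\delta$ such that the frame $\chi=\lambda_l=\lambda_\perp=\chi_\delta$ violates (C1), and $\chi_\delta\to(5+2\sqrt7)\eta$ as $\delta\to0$.
\end{statement}

\begin{proof}
Let $e$ make an angle $\pi/4$ with $l$, and let $e'$ be a unit vector orthogonal to $e$ in the plane of $e$ and $l$. The velocity component normal to this plane decouples by reflection symmetry. For $\delta u=u_1e+u_2e'$ and a suitable orientation of $e'$, Eqs.\ \eqref{eq:QBMS} and \eqref{eq:D} give
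\[
\ip{v}{Dv}=\frac{4\eta}{3}u_1^2+\eta u_2^2-\frac{\delta\,\eta}{4}(u_1+u_2)^2\equiv N_{11}u_1^2+2N_{12}u_1u_2+N_{22}u_2^2\,.
\]
Note that $N_{12}\neq0$. With $\varrho=c^2$, the determinant of $H$ on the span of $v_P$, $v_e$, and $v_{e'}$ vanishes when
\be\label{eq:cubic}
\left(\varrho-\frac{N_{22}}{\chi}\right)\left[\left(\varrho-\frac13\right)^2-\frac{N_{11}}{\chi}\left(\varrho+\frac13\right)\right]=\frac{N_{12}^2}{\chi^2}\left(\varrho+\frac13\right).
\ee
Choose
\[
\chi=\chi_\delta\equiv3\left(N_{22}+\frac{N_{11}}{2}+\sqrt{2N_{11}N_{22}+\frac{N_{11}^2}{4}}\right),
\]
which has the stated limit. By the same algebra as in \eqref{eq:cross}, $\varrho_-=N_{22}/\chi<1/3$ is a root of the square bracket. The bracket is negative at $\varrho=1/3$, so its other root satisfies $\varrho_+>1/3$.

The left-hand side of \eqref{eq:cubic} is now $(\varrho-\varrho_-)^2(\varrho-\varrho_+)$. It is nonpositive on $[0,\varrho_+]$, where the right-hand side is positive. So \eqref{eq:cubic} has no root in that interval. Its three roots add up to $2\varrho_-+\varrho_+<3\varrho_+$, so they cannot all exceed $\varrho_+$. At least one root is therefore negative or nonreal, and the corresponding speed $c$ is not real.
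\end{proof}

\end{document}
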